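# Randomized Householder–Cholesky QR: cancellation in the sketch and stability for every input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higgins, Szyld, Boman and Yamazaki proved that randomized Householder–Cholesky QR of an $n\times m$ matrix $V$ is stable under a condition that, for their multisketch, reads $mn^{3/2}u\,\kappa(V)\lesssim1$. We prove that the random signs of the sketch force its rounding errors to cancel in ordinary round-to-nearest arithmetic. No probabilistic model of rounding is assumed. For the unchanged algorithm, the factor $n^{3/2}$ becomes $\log n$ with pairwise summation. With recursive summation and a Gaussian or randomly normalized sketch it becomes $\sqrt n$ (for $n^2u\le1$), and this order is sharp for the preconditioning stage. We then remove the rank and condition number hypotheses altogether, by a deterministic change to $2m$ rows of $V$. The modified algorithm returns a full thin QR factorization of any matrix, using one precision, no pivoting and two sum reductions.

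## 1. Introduction

Let $V$ be $n\times m$ and let $S$ be a random $p\times n$ sketch, where $m\le p\le n$. The sketch may be a product $S_2S_1$. Hats denote computed quantities, $u$ is the unit roundoff, and $\|\cdot\|$ is the 2-norm.

**Algorithm 1** (`rand_cholQR` [1, 2]).

1. Compute $\hat W=\mathrm{fl}(SV)$.
2. Compute the triangular factor $\hat R_0$ of $\hat W$ by Householder QR.
3. Compute $\hat Q_0\approx V\hat R_0^{-1}$ by substitution.
4. Compute $\hat G=\mathrm{fl}(\hat Q_0^T\hat Q_0)$ and its Cholesky factor $\hat R_1$.
5. Compute $\hat Q\approx\hat Q_0\hat R_1^{-1}$ by substitution, and $\hat R=\mathrm{fl}(\hat R_1\hat R_0)$.

### Previous results

Suppose $\alpha\|Vx\|\le\|SVx\|\le\beta\|Vx\|$ for all $x$, and put $K=\beta/\alpha$. The main theorem of [1], Theorem 5.3, requires $K<25/3$. For a CountSketch followed by a Gaussian sketch, it also requires $mn^{3/2}u\,\kappa(V)\lesssim1$. It then bounds the loss of orthogonality by $O(nmu)$ and the relative residual by $O(mn^{3/2}u)$.

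*Dependence on $n$.* Balabanov [2] gives columnwise bounds that are invariant under column scaling. He makes the working precision independent of $n$ by sketching in a precision that is finer by a polynomial in the dimensions. Grigori and Timsit [4] bound the sketching error logarithmically in $n$ for the subsampled randomized Hadamard transform.

The cancellation results in [11, 12, 13] assume that rounding errors are mean-independent and centered, which round-to-nearest does not guarantee. Jeendgar, Flint and Anzt [14] show that sketch signs cancel the errors made in rounding individual terms. They note that their argument does not control the running sum.

*Dependence on $\kappa(V)$.* The analyses of shifted CholeskyQR3 [8] and of the preconditioned methods in [5, 6, 7] assume full rank and bounded condition numbers. The rank-revealing methods in [2, 3] handle rank deficiency by pivoting and truncation, and can return fewer than $m$ orthonormal columns. Householder QR, TSQR [16] and column-by-column randomized Householder QR [4] need no condition number hypothesis, but they apply reflectors to the tall matrix. Meier, Nakatsukasa, Townsend and Webb [10] control the condition number in sketched least squares by adding a dense Gaussian perturbation.

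### What is new

- **Theorem 1** bounds the entire rounding error of a sketch with random signs, including accumulation, in deterministic round-to-nearest arithmetic.
- **Theorem 2**, combined with Theorem 1, improves the admissible condition number, the admissible distortion and both error bounds of [1], for the same algorithm.
- **Theorem 3** gives stability for every $V$, at an extra cost of $O(nm+m^3)$ operations and no extra synchronization.
- **Proposition 4** shows that the factor $\sqrt n$ is sharp for the preconditioner, and that some change to Algorithm 1 is necessary for Theorem 3.

The deterministic argument for Theorem 2 follows the usual lines [1, 2, 9]. In Theorem 3, the idea of perturbing the input comes from [10]; a random perturbation is also suggested in a commented-out remark in the source file of [2]. Leaving the leading rows unsketched is borrowed from [4].

## 2. Results

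We use binary floating-point numbers $\mathbb F$ with $t\ge2$ bits, so $u=2^{-t}$. Rounding is to nearest, with ties to even, and we exclude overflow and underflow. Put $\gamma_k=ku/(1-ku)$, where $ku<1$ is understood. The letter $C$ denotes absolute constants.

### 2.1 The rounding error of a sketch

A *summation scheme* has stages $r=1,\dots,L$. In stage $r$ the current numbers are partitioned into ordered groups of size at most $\ell_r+1$. Each group is replaced by its left-to-right floating-point sum. The parameters of the scheme are
$$h=\sum_r\ell_r,\qquad \lambda=\sum_r\sqrt{\ell_r}.$$
For $N\ge2$ terms, recursive summation has $h=N-1$ and $\lambda\le\sqrt N$. Pairwise summation has $h=\lambda=\lceil\log_2N\rceil$.

Every summation order is a scheme with $h\le N-1$ and $\lambda\le\sqrt{N\log_2N}$. To see this, cut its tree into paths by joining each node to a child with the most leaves, and treat each path as a group. A subtree hanging off a path has at most half of the leaves under the top of that path, so $\log_2N$ stages suffice. There are only $N-1$ additions, and Cauchy–Schwarz bounds $\lambda$.

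Call $S$ **sign-symmetric** if $S_{ik}=\sigma_{ik}|S_{ik}|$, where the $\sigma_{ik}$ are independent uniform signs independent of $|S|$, and every column has expected squared norm at most 1. Examples are CountSketch, sparse sign, Rademacher and Gaussian sketches.

Call $S$ **randomly normalized** if $S=2^{-\xi}S'$, where $S'$ is sign-symmetric and $\xi$ is an independent uniform variable on $[0,1)$. This scalar costs at most a factor 2 in $\alpha$. It does not change the output of Algorithm 1 in exact arithmetic.

The stored magnitude of $S_{ik}$ may contain two roundings, but must not depend on the signs. The scheme used for an entry of $Sx$ may depend on $S$ only through its sparsity pattern.

**Theorem 1.** Let $S$ be sign-symmetric. Let $h,\lambda\ge1$ satisfy $(h+3)u\le1/8$, and let $\mathcal B$ be the event that all schemes used have parameters at most $h,\lambda$. For every $x\in\mathbb F^n$,
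$$\mathbb E\big[\|\mathrm{fl}(Sx)-Sx\|^2\,\mathbf 1_{\mathcal B}\big]\le\omega^2\|x\|^2,\tag{1}$$
with the following values of $\omega$.

**(a)** In all cases, one may take $\omega=\gamma_{h+3}$.

**(b)** If $S$ is Gaussian or randomly normalized, one may take $\omega=C\big(\lambda u+(hu)^{3/2}\big)$.

**(c)** Suppose independent sign-symmetric sketches $S_1,S_2$ satisfy (1) with $(\omega_1,\mathcal B_1)$ and $(\omega_2,\mathcal B_2)$. Applied in succession, they satisfy (1) for $S=S_2S_1$, with $\omega=\omega_1+\omega_2+\omega_1\omega_2$ and $\mathcal B=\mathcal B_1\cap\mathcal B_2$.

### 2.2 Standard kernels

We use three facts from Higham [15].

**(H1)** [Lemma 19.3, Theorem 19.4.] Let Householder QR of $A\in\mathbb F^{k\times m}$, $k\ge m$, return the triangular factor $\hat T$. There is an orthogonal $H$ with
$$A+\Delta A=H\begin{bmatrix}\hat T\\0\end{bmatrix},\qquad\|\Delta a_j\|\le\eta_k\|a_j\|.$$
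Each column of the computed orthogonal factor is within $\eta_k$ of the corresponding column of $H$. Here $\eta_k=\gamma_{c_0km}$ for an absolute constant $c_0\ge2$; [1] uses $c_0=29$.

**(H2)** [Theorem 8.5, §3.5.] Solving $YR=A$ by substitution, with $R$ nonsingular and triangular of order $m$, gives $|\hat YR-A|\le\gamma_m|\hat Y||R|$. A product with inner dimension $m$ satisfies $|\mathrm{fl}(AB)-AB|\le\gamma_m|A||B|$.

**(H3)** [Theorems 10.3 and 10.7.] If $G$ is positive definite of order $m$ and $m\gamma_{m+1}\kappa(G)\le1/4$, then Cholesky factorization succeeds, and $|\hat R^T\hat R-G|\le\gamma_{m+1}|\hat R|^T|\hat R|$.

Gram matrices are computed from one triangle, so they are symmetric. They satisfy
$$\|\mathrm{fl}(X^TX)-X^TX\|\le\mu\|X\|^2$$
with either of the following choices of $\mu$.

- If all summation trees have height at most $g$, take $\mu=m\gamma_{g+1}$. This follows from the entrywise bound $\gamma_{g+1}|X|^T|X|$.
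- If all entries use the same tree, take $\mu=\sqrt m\,\gamma_{2n}$. Indeed, each of the $2n-1$ nodes carries an exact partial Gram matrix $G_v$ with $0\preceq G_v\preceq X^TX$. The error is entrywise at most $u(1+u)^n\sum_v|G_v|$, and $\|G_v\|_F\le\sqrt m\|X\|^2$.

In both cases the diagonal entries have relative error at most $\mu$. Put
$$\nu=\mu+m\gamma_{m+1}.$$

### 2.3 The unchanged algorithm

Fix $0<\alpha\le1\le\beta$ and $\epsilon_S\ge0$. Let $X\in\mathbb F^{n\times m}$, and let $D=\operatorname{diag}(d_j)$ be positive with $d_j\ge\|x_j\|$. Call the sketch **good for $(X,D)$** if
$$\alpha\|Xy\|\le\|SXy\|\le\beta\|Xy\|\ \text{ for all }y,\qquad\|(\mathrm{fl}(SX)-SX)D^{-1}\|\le\epsilon_S.$$

Suppose $S$ satisfies (1) and is an oblivious embedding of $m$-dimensional subspaces, with constants $\alpha,\beta$ and failure probability $\delta_0$. Apply (1) to each column, and then Markov's inequality to the squared Frobenius norm. For every fixed $(X,D)$ and $\delta>0$, the sketch is then good with
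$$\epsilon_S=\omega\sqrt{m/\delta},\quad\text{with probability at least }1-\delta_0-\delta-\mathbb P(\mathcal B^c).\tag{2}$$

Define
$$K=\frac\beta\alpha,\qquad\Theta_k=\frac{\epsilon_S+\beta\sqrt m\,\eta_k+\beta m\gamma_m}{\alpha}.$$

**Theorem 2.** Let $V\in\mathbb F^{n\times m}$ have full rank, let the sketch be good for $(V,D)$, and put $\chi=1/\sigma_{\min}(VD^{-1})$. If
$$\chi\,\Theta_p\le1/10,\tag{3}$$
then $\hat R_0$ is nonsingular and $\kappa(\hat Q_0)\le5K/3$. If also $K^2\nu\le1/50$, then Algorithm 1 runs to completion, and
$$\|\hat Q^T\hat Q-I\|\le11K^2\nu,\qquad\|(V-\hat Q\hat R)\Lambda\|\le5Km\gamma_m\|V\Lambda\|$$
for every diagonal $\Lambda$.

Taking $\Lambda=I$ gives a normwise bound, and coordinate projections give columnwise bounds. With $d_j=\|v_j\|$ we have $\chi\le\kappa(V)$.

Condition (3) already follows from Assumptions 5.1 of [1], on applying their worst-case sketching bound to each column. A condition like $K^2\nu\le1/50$ is also needed in [1], whose proof invokes [9, Lemma 3.1]. The restriction $K<25/3$ has disappeared, and the residual bound does not involve $n$. For bounded $K$, the loss of orthogonality is $O((n\sqrt m+m^2)u)$ with recursive summation and $O((m\log n+m^2)u)$ with pairwise summation.

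The main gain comes from inserting (2) into (3). Fix the distortion and failure probability. Take either a Gaussian sketch with $p\asymp m$ rows, or a CountSketch with $p_1\asymp m^2$ rows followed by such a Gaussian sketch. By the Chernoff bound, all CountSketch rows have $O(n/p_1+\log p_1)$ nonzeros, except with small fixed probability. Then (3) holds if
$$\kappa(V)\,u\,(f+m^{5/2})\le c$$
for a small constant $c$, with $f$ as follows.

| Sketch | $f$ in [1] | Here: any order | Here: recursive | Here: pairwise |
|---|---|---|---|---|
| Gaussian | $\sqrt m\,n^{3/2}$ | $\sqrt{mn\log n}$ † | $\sqrt{mn}$ † | $\sqrt m\log n$ |
| Count–Gauss | $m\,n^{3/2}$ | $n/m^{3/2}$ | $\sqrt{n/m}$ †‡ | $\sqrt m\log n$ |

† For $n^2u\le1$. Otherwise the term $(hu)^{3/2}$ of Theorem 1(b) must be kept.

‡ With a randomly normalized CountSketch.

### 2.4 Stability for every input

Let $n\ge2m$, and write
$$V=\begin{bmatrix}B\\V_2\end{bmatrix},\qquad V_0=\begin{bmatrix}0\\V_2\end{bmatrix},\qquad B\in\mathbb F^{2m\times m}.$$

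**Algorithm 2.** The parameter $\tau$ is a power of two.

1. Compute $\hat W=\mathrm{fl}(SV_0)$. Compute $\hat c_j=\mathrm{fl}(v_j^Tv_j)$ in the same way as the diagonal of a Gram matrix. Let $d_j$ be the least power of two with $d_j^2\ge2\hat c_j$, or $d_j=1$ if $v_j=0$.
2. Apply Householder QR to $B$. Let $\hat Z$ consist of the last $m$ columns of the computed $2m\times2m$ orthogonal factor. Put $\tilde B=\mathrm{fl}(B+\tau\hat ZD)$.
3. Run steps 2–5 of Algorithm 1 on $\tilde V=\begin{bmatrix}\tilde B\\V_2\end{bmatrix}$, using $\begin{bmatrix}\tilde B\\\hat W\end{bmatrix}$ as its computed sketch.
4. For each zero column of $V$, set the corresponding column of $\hat R$ to zero.

The block $B$ and the squared column norms travel with $\hat W$ in the first sum reduction. The Gram matrix requires the second. In exact arithmetic $\tilde V^T\tilde V=V^TV+\tau^2D^2$, so a shift of order $u^2$ is realized by a perturbation of $V$ of order $u$.

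**Theorem 3.** Let $V\in\mathbb F^{n\times m}$ be arbitrary, with $n\ge2m$. Suppose
$$25\,\Theta_{p+2m}\le\tau\le1/2,\qquad K^2\nu\le1/50.$$
Whenever the sketch is good for $(V_0,D)$, Algorithm 2 runs to completion. It returns $\hat Q\in\mathbb F^{n\times m}$ and an upper triangular $\hat R$ with
$$\|\hat Q^T\hat Q-I\|\le11K^2\nu,\qquad\|(V-\hat Q\hat R)\Lambda\|\le5\tau\|V\Lambda\|$$
for every diagonal $\Lambda$.

The pair $(V_0,D)$ does not depend on $S$, so (2) gives the success probability. The choice of $\tau$ does not depend on $V$. Take either sketch in the table, pairwise summation, and the least admissible $\tau$. Then **every** $V$ satisfies, with the prescribed probability,
$$\|\hat Q^T\hat Q-I\|=O\big((m^2+m\log n)u\big),\qquad\|V-\hat Q\hat R\|=O\big((m^{5/2}+\sqrt m\log n)u\big)\|V\|.$$
The only requirement on the precision is that $(m^{5/2}+m\log n)u$ be below a constant.

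### 2.5 Lower bounds

**Proposition 4.**

**(a)** If $V$ has fewer than $m$ nonzero rows, then Algorithm 1 breaks down or returns $\|\hat Q^T\hat Q-I\|\ge1$.

**(b)** Fix $p\ge2$. Let $S$ be a CountSketch or Rademacher sketch, randomly normalized or not, applied by recursive summation in the natural order. There are constants $c_p,C_p>0$ with the following property. For all sufficiently large even $n$ with $n^2u\le1$, there is $V\in\mathbb F^{n\times2}$ with
$$\kappa(V)\le\frac{C_p}{u\sqrt n}$$
whose computed sketch has two equal columns with probability at least $0.9$. On that event, step 3 of Algorithm 1 breaks down or $\kappa(\hat Q_0)\ge c_p\sqrt n$. Moreover, any $\omega$ valid in (1), with $\mathcal B$ the sure event, satisfies $\omega\ge c_pu\sqrt n$.

## 3. Proof of Theorem 1

For (a) and (b) it suffices to bound the error in one entry $\sum_kS_{ik}x_k$ relative to its root mean square. Summing over $i$ and averaging over any conditioning then gives (1), because $\mathbb E\sum_{i,k}S_{ik}^2x_k^2\le\|x\|^2$.

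For a node $v$ of the summation tree, let $Y_v$ and $\hat Y_v$ be the exact and computed values. Put $w_v=\|Y_v\|_{L^2}$. The quantities $w_v^2$ add over disjoint sets of terms.

Rounding is an odd function. Therefore **flipping all signs below a node negates its exact value, its computed value and every rounding error below it**. The flip preserves the joint distribution and does not affect disjoint subtrees.

### 3.1 Parts (a) and (c)

Condition on $|S|$ and the stored magnitudes. We show by induction that a node of height $j$ satisfies
$$\|\hat Y_v-Y_v\|_{L^2}\le\big((1+u)^{j+3}-1\big)w_v.\tag{4}$$
A leaf contains at most three roundings, which proves the case $j=0$.

Let $v$ have children $a,b$, and put $\epsilon=(1+u)^{j+2}-1$. Flipping the signs below $a$ shows that the errors at $a$ and $b$ are orthogonal. Hence
$$\|\hat Y_a+\hat Y_b-Y_v\|_{L^2}\le\epsilon w_v.$$
The addition at $v$ contributes at most $u\|\hat Y_a+\hat Y_b\|_{L^2}\le u(1+\epsilon)w_v$. This proves (4). The tree has height at most $h$, so (a) follows.

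For (c), put $y=\mathrm{fl}(S_1x)$. The total error is
$$S_2(y-S_1x)+\big(\mathrm{fl}(S_2y)-S_2y\big).$$
Sign symmetry gives $\mathbb E\|S_iz\|^2\le\|z\|^2$ for fixed $z$. Conditioning on $S_1$, we find that on $\mathcal B_1\cap\mathcal B_2$ the two terms have $L^2$ norms at most $\omega_1\|x\|$ and $\omega_2(1+\omega_1)\|x\|$. This proves (c).

### 3.2 Bias arises only near powers of two

Errors along a path of the tree need not be orthogonal. The next lemma shows where their bias comes from.

**Lemma 5.** Let $s\in\mathbb F$ have distance at least $|x|$ from $\{0\}\cup\{\pm2^j:j\in\mathbb Z\}$. Then
$$\mathrm{fl}(s+x)+\mathrm{fl}(s-x)=2s.$$

*Proof.* We may assume $x\ne0$ and $s>0$. Both $s+x$ and $s-x$ lie in one interval $[2^j,2^{j+1}]$. On that interval, rounding selects the nearest integer multiple of $2^{j+1-t}$, and selects the even multiple in a tie. The reflection $y\mapsto2s-y$ preserves the lattice of multiples, their parities and all distances. ∎

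We must therefore count how often a random walk comes within a step or two of a given level. The step sizes are arbitrary. We use Fourier smoothing, as in Esseen's inequality.

**Lemma 6.** Let $X_k=\pm x_k$, $0\le k\le\ell$, have independent uniform signs and fixed magnitudes $x_k\ge0$. Put $Y_k=X_0+\dots+X_k$ and $w^2=\sum x_k^2$. Define
$$I_k=(Y_{k-1}-2x_k,\;Y_{k-1}+2x_k),\qquad N(c)=\sum_{k=1}^{\ell}\mathbf 1_{I_k}(c).$$
Then, for every $a>0$,
$$\mathbb E\int_{\mathbb R}N(c)^2\,dc\le C\ell w,\qquad\mathbb E\int_{|c|\ge a}N(c)^2\,dc\le C\ell w\min(1,w^2/a^2).\tag{5}$$

*Proof.* Discard the indices $k\ge1$ with $x_k=0$. The function $\psi(y)=2\big(\sin(y/2)/(y/2)\big)^2$ is at least 1 on $[-2,2]$, and its Fourier transform is $4\pi(1-|\theta|)_+$. Hence
$$N(c)\le\sum_k\psi\big((c-Y_{k-1})/x_k\big).$$
Put $a_k=x_k(1-x_k|\theta|)_+$. Plancherel's theorem gives
$$\mathbb E\int N^2\le8\pi\int\Phi(\theta)\,d\theta,\qquad\Phi(\theta)=\mathbb E\Big|\sum_ka_ke^{i\theta Y_{k-1}}\Big|^2.$$

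Cauchy–Schwarz gives $\Phi\le\ell w^2$. For a second bound, put $r_k=|\cos(x_k\theta)|$. Since $1-\cos z\ge z^2/3$ on $[0,1]$, we have $a_k^2\le3(1-r_k)/\theta^2$. Independence and $2a_ka_l\le a_k^2+a_l^2$ give
$$\Phi(\theta)\le\frac3{\theta^2}\Big[\ell+\sum_{k<l}\big((1-r_k)+(1-r_l)\big)\prod_{k<j<l}r_j\Big].$$
For fixed $k$, the sum $\sum_{l>k}(1-r_l)\prod_{k<j<l}r_j$ telescopes and is at most 1. The same holds for the terms with $1-r_k$ when $l$ is fixed. Thus $\Phi\le9\ell/\theta^2$. Since $\int\min(w^2,9/\theta^2)\,d\theta=12w$, the first bound follows. It holds for any starting point of the walk.

For the second bound we may assume $a\ge4w$. Let $T$ be the first $k$ with $|Y_{k-1}|+2x_k\ge a$. Earlier intervals do not meet $\{|c|\ge a\}$, and the event $\{T=k\}$ is determined by $X_0,\dots,X_{k-1}$. Apply the first bound conditionally to the remaining walk. The expectation in question is then at most $C\ell w\,\mathbb P(T\le\ell)$. Since $2x_k\le a/2$, Kolmogorov's maximal inequality gives
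$$\mathbb P(T\le\ell)\le\mathbb P\big(\max_k|Y_k|\ge a/2\big)\le4w^2/a^2.\qquad∎$$

We treat the two cases of Theorem 1(b) together.

- **Case G (Gaussian).** We do not condition. Put $\Gamma=\{0\}\cup\{\pm2^j\}$ and $\rho(y)=\mathrm{fl}(y)-y$.
- **Case R (random normalization).** Condition on $|S'|$, and multiply all exact and computed values by $2^\xi\ge1$. The exact values are now independent of $\xi$. Put $\Gamma=\{0\}\cup\{\pm2^{j+\xi}\}$ and $\rho(y)=2^\xi\mathrm{fl}(2^{-\xi}y)-y$.

In both cases $\rho$ is the rounding error function, and $|\rho(y)|\le u|y|$.

**Lemma 7.** In either case, let $X_0,\dots,X_\ell$ be exact sums over disjoint sets of terms. Put $Y_k=X_0+\dots+X_k$ and $w^2=\mathbb EY_\ell^2$. Then, for all $\epsilon>0$,
$$\mathbb E\big[Y_k^2\,\mathbf 1\{\operatorname{dist}(Y_k,\Gamma)<\epsilon|Y_k|\}\big]\le C\epsilon w^2,\tag{6}$$
and
$$\Big\|\sum_{k=1}^\ell|Y_{k-1}|\,\mathbf 1\{\operatorname{dist}(Y_{k-1},\Gamma)<2|X_k|\}\Big\|_{L^2}\le C\sqrt\ell\,w.\tag{7}$$

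*Proof.* We use the elementary fact that a centered Gaussian with variance in $(0,w^2]$ has density at most
$$C|y|^{-1}\min(1,w^4/y^4)\quad\text{at }y\ne0.\tag{8}$$

For (6), assume $\epsilon\le1/3$, since otherwise the claim is trivial. In Case R, given $Y_k\ne0$, the event has probability at most $\log_2\frac{1+\epsilon}{1-\epsilon}\le3\epsilon$. In Case G, the event requires $|Y_k-c|\le2\epsilon|c|$ for some $c=\pm2^j$. By (8), the expectation is at most
$$C\epsilon\sum_j4^j\min(1,w^4/16^j)\le C\epsilon w^2.$$

For (7), define $I_k$ and $N$ as in Lemma 6, with $x_k=|X_k|$. Let $N^*(c)$ count the indices $k$ with $c\in I_k$ and $4|X_k|\le|c|$. If $c\in I_k$, then $|Y_{k-1}|\le|c|+2|X_k|$. So the sum in (7) is at most
$$6\sum_k|X_k|+\sum_{c\in\Gamma\setminus\{0\}}|c|\,N^*(c).$$
The first term has $L^2$ norm at most $6\sqrt\ell\,w$. We claim that each of the two points $c\in\Gamma$ with $2^j\le|c|<2^{j+1}$ satisfies
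$$\mathbb E\big[c^2N^*(c)^2\big]\le C2^j\ell w\min(1,w^2/4^j).\tag{9}$$
Minkowski's inequality then gives (7), because $\sum_j2^{j/2}\min(1,w/2^j)\le C\sqrt w$.

*Case R.* Condition also on the magnitudes $|X_k|$, and argue with $w^2$ replaced by $\sum X_k^2$. Averaging the square of the resulting inequality (7) removes this conditioning. The variable $2^{j+\xi}$ is independent of the walk and has density $1/(c\ln2)$ on $[2^j,2^{j+1})$. Thus (9) follows from $N^*\le N$ and the second bound in (5).

*Case G.* Fix $k\le l$, and condition on $X_k,\dots,X_l$. Then $I_k\cap I_l=Y_{k-1}+J$ for a fixed interval $J\subset(-2|X_k|,2|X_k|)$. If $4|X_k|\le|c|$, every point of $c-J$ has modulus at least $|c|/2$. By (8),
$$\mathbb P\big(c\in I_k\cap I_l,\ 4|X_k|\le|c|\big)\le C|c|^{-1}\min(1,w^4/c^4)\;\mathbb E|I_k\cap I_l|.$$
This also holds if $Y_{k-1}$ has variance zero, since the left side is then zero. Finally,
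$$\sum_{k,l}\mathbb E|I_k\cap I_l|=\mathbb E\int N^2\le C\ell w,$$
by the first bound in (5), averaged over the magnitudes. Summing over $k$ and $l$ proves (9). ∎

### 3.3 Part (b)

Let $\omega_*$ be the least constant such that $\|\hat Y_v-Y_v\|_{L^2}\le\omega_*w_v$ at every node. Averaging (4) gives $\omega_*\le\gamma_{h+3}\le1$.

*One group.* Consider a group, or an initial segment of one. Let its exact inputs be $X_0,\dots,X_\ell$ and its computed inputs be $\hat X_0,\dots,\hat X_\ell$. Define $Y_k$ and $w$ as in Lemma 7, and let $\hat Y_k$ be the computed running sums. Split the error of the $k$th addition as $\rho(\hat Y_{k-1}+\hat X_k)=M_k+b_k$, where
$$M_k=\tfrac12\big[\rho(\hat Y_{k-1}+\hat X_k)-\rho(\hat Y_{k-1}-\hat X_k)\big],$$
$$b_k=\tfrac12\big[\rho(\hat Y_{k-1}+\hat X_k)+\rho(\hat Y_{k-1}-\hat X_k)\big].$$
Both are bounded in modulus by $u(|\hat Y_{k-1}|+|\hat X_k|)$.

Flipping the signs of the terms in $X_k$ negates $M_k$ and fixes $M_j$ for $j<k$. So the $M_k$ are orthogonal, and
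$$\Big\|\sum_kM_k\Big\|_{L^2}\le4u\sqrt\ell\,w.$$

By Lemma 5, $b_k=0$ unless $\operatorname{dist}(\hat Y_{k-1},\Gamma)<|\hat X_k|$. Put
$$\Delta_k=|\hat Y_{k-1}-Y_{k-1}|+|\hat X_k-X_k|,\qquad\text{so that }\|\Delta_k\|_{L^2}\le2\omega_*w.$$
If $b_k\neq0$, then $\operatorname{dist}(Y_{k-1},\Gamma)<|X_k|+\Delta_k$. Fix $\epsilon\in(0,1]$. Either this distance is below $2|X_k|$, or it is below $2\epsilon|Y_{k-1}|$, or $|Y_{k-1}|\le\Delta_k/\epsilon$. Consequently
$$\frac{|b_k|}u\le|X_k|+\frac{2\Delta_k}\epsilon+|Y_{k-1}|\Big(\mathbf 1\{\operatorname{dist}(Y_{k-1},\Gamma)<2|X_k|\}+\mathbf 1\{\operatorname{dist}(Y_{k-1},\Gamma)<2\epsilon|Y_{k-1}|\}\Big).$$
By Lemma 7, the total error committed in the group has $L^2$ norm at most
$$uw\Big(C\sqrt\ell+C\ell\sqrt\epsilon+\frac{4\ell\omega_*}\epsilon\Big).\tag{10}$$

*The whole tree.* The error at a node $v$ is the sum of the leaf errors and the group errors below it. The leaf errors are orthogonal and contribute at most $\gamma_3w_v$.

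Groups in one stage involve disjoint terms, so their errors are also orthogonal, by sign flipping. Stage $r$ therefore contributes at most (10) with $w=w_v$ and $\ell=\ell_r$. Summing over stages and maximizing over nodes gives
$$\omega_*\le\gamma_3+C\lambda u+Chu\sqrt\epsilon+\frac{4hu}\epsilon\,\omega_*.$$
Choose $\epsilon=8hu\le1$. The last term equals $\omega_*/2$, so $\omega_*\le C\big(\lambda u+(hu)^{3/2}\big)$. ∎

## 4. Proof of Theorem 2

We have $\chi\ge1$, and $\|Dx\|\le\chi\|Vx\|$ for all $x$. We also use the following inequality. If $|F|\le\gamma|A||B|$, with inner dimension $m$, and $\Lambda$ is diagonal, then
$$\|F\Lambda\|\le\gamma\|A\|_F\|B\Lambda\|_F\le m\gamma\|A\|\,\|B\Lambda\|.\tag{11}$$

**The preconditioner.** By (3), $\epsilon_S\le\alpha/10$, so $\|\hat w_j\|\le1.1\beta d_j$. By (H1), there is $U$ with orthonormal columns such that
$$U\hat R_0=SV+E,\qquad\|ED^{-1}\|\le\epsilon_S+1.1\beta\sqrt m\,\eta_p\le1.1\alpha\Theta_p.$$
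Thus $\|Ex\|\le(\alpha/9)\|Vx\|$, and
$$\tfrac89\alpha\|Vx\|\le\|\hat R_0x\|\le\tfrac{10}9\beta\|Vx\|.\tag{12}$$
In particular, $\hat R_0$ is nonsingular.

**The first substitution.** Write $\hat Q_0\hat R_0=V+F_0$, and put $q=\|\hat Q_0\|$ and $s=\sigma_{\min}(\hat Q_0)$. By (12), $\|\hat R_0D^{-1}\|_F\le\frac{10}9\beta\sqrt m$. Hence (H2), (11) and (3) give
$$\|F_0x\|\le\tfrac{10}9\beta m\gamma_m\,q\,\chi\|Vx\|\le\frac{\alpha q}9\|Vx\|.$$
Dividing $\|\hat Q_0\hat R_0x\|$ by $\|\hat R_0x\|$ and maximizing gives $\alpha q\le\frac98(1+\alpha q/9)$. Therefore
$$q\le\frac9{7\alpha},\qquad\|F_0x\|\le\tfrac17\|Vx\|,\qquad s\ge\frac67\cdot\frac9{10\beta}.$$
So $\kappa_0:=q/s\le5K/3$.

**The Cholesky factorization.** Now assume $K^2\nu\le1/50$, so that $\kappa_0^2\nu\le1/18$. Then $\hat G$ is positive definite and $\kappa(\hat G)\le\frac{19}{17}\kappa_0^2$. Thus (H3) applies. Write $\hat R_1^T\hat R_1=\hat Q_0^T\hat Q_0+\Delta$, and put $r=\max(q,\|\hat R_1\|)$. Then $\|\Delta\|\le\nu r^2$, so $r^2\le q^2+\nu r^2$. It follows that
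$$r^2\le\tfrac{18}{17}q^2,\qquad\|\Delta\|\le\tfrac{18}{17}\nu q^2\le\frac{s^2}{17},\qquad\|\hat R_1^{-1}\|^2\le\frac{17}{16s^2}.$$
Hence $\kappa(\hat R_1)\le1.07\kappa_0$, and the matrix $P=\hat Q_0\hat R_1^{-1}$ satisfies
$$\|P^TP-I\|\le\tfrac98\kappa_0^2\nu\le\tfrac1{16}.$$

**The second substitution.** Write $\hat Q\hat R_1=\hat Q_0+F_1$. By (H2) and (11), $\|F_1\|\le m\gamma_m\|\hat Q\|\|\hat R_1\|$. So
$$\|\hat Q-P\|\le1.07\kappa_0\nu\|\hat Q\|\le0.06\|\hat Q\|.$$
Since $\|P\|\le\sqrt{17/16}$, we get $\|\hat Q\|\le1.1$. Therefore
$$\|\hat Q^T\hat Q-I\|\le\tfrac98\kappa_0^2\nu+2.2\,\|\hat Q-P\|\le3.75\,\kappa_0^2\nu\le11K^2\nu.$$

**The residual.** Write $\hat R=\hat R_1\hat R_0+F_2$. Then
$$\hat Q\hat R-V=F_0+F_1\hat R_0+\hat QF_2.$$
By (H2), (11), (12) and $r\le1.03q$,
$$\|(\hat Q\hat R-V)\Lambda\|\le m\gamma_m(q+2.2r)\|\hat R_0\Lambda\|\le3.3\,m\gamma_m\cdot\frac9{7\alpha}\cdot\frac{10\beta}9\|V\Lambda\|\le5Km\gamma_m\|V\Lambda\|.\qquad∎$$

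## 5. Proof of Theorem 3

The numbers $\hat c_j$ have relative error at most $\mu\le1/50$. Thus $\|v_j\|\le d_j$ for every $j$, and $d_j\le4\|v_j\|$ whenever $v_j\ne0$. Put $\eta=\eta_{p+2m}$. Then $\eta\ge2u$, $\eta\ge\eta_{2m}$ and $\sqrt m\,\eta\le\tau/25$.

**The perturbed matrix has full rank.** Apply (H1) to $B$, and let $Z$ consist of the last $m$ columns of the exactly orthogonal matrix $H$. Since $Z^T(B+\Delta B)=0$,
$$\|Z^TBD^{-1}\|\le\tau/25,\qquad\|\hat Z-Z\|\le\tau/25.$$
The product $\tau\hat ZD$ is exact, because $\tau$ and the $d_j$ are powers of two. Adding it to $B$ causes an error in column $j$ of norm at most
$$u\big(1+\tau(1+\eta)\big)d_j\le\eta d_j.$$
Therefore
$$(\tilde B-B)D^{-1}=\tau Z+M,\qquad\|M\|\le2\tau/25.$$
Multiplying by $Z^T$ gives $\|Z^T\tilde BD^{-1}-\tau I\|\le3\tau/25$. Since $\|\tilde Vx\|\ge\|Z^T\tilde Bx\|$, we conclude that
$$\sigma_{\min}(\tilde VD^{-1})\ge\tfrac{22}{25}\tau,\qquad\|(\tilde V-V)D^{-1}\|\le1.08\,\tau.\tag{13}$$
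In particular, $\|\tilde v_j\|\le2d_j$.

**The enlarged sketch is good.** Let $T$ be the $(p+2m)\times n$ matrix that keeps the first $2m$ coordinates and applies the last $n-2m$ columns of $S$ to the others. Then
$$\|T\tilde Vx\|^2=\|\tilde Bx\|^2+\|SV_0x\|^2,\qquad\|\tilde Vx\|^2=\|\tilde Bx\|^2+\|V_0x\|^2.$$
Since $\alpha\le1\le\beta$, the matrix $T$ embeds the range of $\tilde V$ with the same constants. The only error in its application is the error in $\hat W$. So $T$ is good for $(\tilde V,2D)$.

By (13), the corresponding value of $\chi$ satisfies
$$\chi\,\Theta_{p+2m}\le\frac{50}{22\tau}\cdot\frac\tau{25}=\frac1{11}.$$
Theorem 2 applies to $\tilde V$ and $T$. It gives completion and the orthogonality bound.

**The residual.** Because of step 4, we may assume that $\Lambda$ vanishes at the zero columns of $V$. Then
$$\|D\Lambda\|\le4\max_j\|v_j\|\,|\Lambda_{jj}|\le4\|V\Lambda\|.$$
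By (13), $\|(\tilde V-V)\Lambda\|\le4.32\,\tau\|V\Lambda\|$, and hence $\|\tilde V\Lambda\|\le3.16\|V\Lambda\|$. Also $5Km\gamma_m\le5\Theta_{p+2m}\le\tau/5$. Theorem 2 now gives
$$\|(V-\hat Q\hat R)\Lambda\|\le\Big(4.32+\frac{3.16}5\Big)\tau\|V\Lambda\|\le5\tau\|V\Lambda\|.\qquad∎$$

## 6. Proof of Proposition 4

**(a)** Substitution maps zero rows to zero rows. If the algorithm completes, $\hat Q$ therefore has rank less than $m$.

**(b)** Let $\mathbf 1$ be the all-ones vector of length $n/2$, and take
$$V=\begin{bmatrix}\mathbf 1&\mathbf 1\\0&\epsilon\mathbf 1\end{bmatrix}.$$
By the central limit theorem, there is $a=a(p)\in(0,1)$ such that, for large $n$, all entries of $Sv_1$ have modulus at least $2a\sqrt n$ with probability at least $0.95$. Since $nu\le1/n$, Theorem 1(a) shows that all computed entries have modulus at least $a\sqrt n$ with probability at least $0.9$.

Choose a power of two $\epsilon$ with $au\sqrt n/8<\epsilon\le au\sqrt n/4$. Then $\kappa(V)\le3/\epsilon\le C_p/(u\sqrt n)$.

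In each row of the sketch, the two columns reach the same running sum $s$ after $n/2$ terms. On the event above, every later term has modulus less than $2\epsilon\le u|s|/2$. The floating-point neighbors of $s$ are at distance at least $u|s|$, so these terms leave $s$ unchanged. Thus $\hat W=[w,w]$ for some $w\ne0$.

Put $x=(1,-1)^T$. For large $n$, (H1) gives
$$\|\hat R_0x\|\le2\eta_p\|w\|,\qquad\|\hat R_0\|_F\le2\|w\|,\qquad|(\hat R_0)_{11}|\ge\|w\|/2.$$
If step 3 does not break down, (H2) and (11) give
$$\epsilon\sqrt{n/2}=\|Vx\|\le(2\eta_p+4\gamma_2)\,\|w\|\,\|\hat Q_0\|.$$
The first column of $\hat Q_0$ has norm at most $3\sqrt{n/2}/\|w\|$. Hence
$$\kappa(\hat Q_0)\ge\frac{\epsilon}{3(2\eta_p+4\gamma_2)}\ge c_p\sqrt n.$$

Finally, on the same event, the sketching errors of the two columns differ by $S(v_2-v_1)$. This vector is distributed as $\epsilon Sv_1$, so its norm is at least $2a\epsilon\sqrt n$ with probability at least $0.95$. Both columns of $V$ have norm at most $\sqrt n$. So (1) forces $\omega\ge c_pu\sqrt n$. ∎

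## 7. Scope

Proposition 4(b) shows that the order $\sqrt n$ is sharp for the sketching error and for the conclusion $\kappa(\hat Q_0)=O(K)$. It does not assert that the final $\hat Q$ loses orthogonality on that example.

Theorem 1(b) is not proved for $\pm1$ sketches with a fixed normalization. Part (a) covers those sketches, and it suffices for all the $\log n$ bounds and for Theorem 3.

Our bounds on the sketching error are second-moment bounds, so the failure probability enters (2) through $\delta^{-1/2}$.
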